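\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\dx}{\,dx}
\newcommand{\dy}{\,dy}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\dist}{dist}

\title{\bf Regular boundary points for elliptic systems with natural growth: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study bounded weak solutions of the Dirichlet problem for the elliptic system
\[
-\diverg a(\,\cdot\,,u,Du)=b(\,\cdot\,,u,Du)\qquad\text{in }\Omega\subset\R^n,
\]
where $a$ is $\alpha$-H\"older continuous in its first two arguments and $b$ grows quadratically in the gradient. Under the usual smallness condition, Beck proved that $Du$ is continuous near $\Hm^{n-1}$-almost every boundary point if $n\le4$ and $\alpha\ge\frac12$. We give a short proof of this theorem by averaging an excess decay estimate along the boundary. The proof works for all $n\ge2$ and all $\alpha>0$.

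\medskip
\emph{Mathematics Subject Classification (2020):} 35J57, 35J60, 35B65
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain of class $C^{1,\alpha}$ and let $u_0\in C^{1,\alpha}(\overline\Omega,\R^N)$. This paper deals with the boundary behavior of bounded weak solutions of
\begin{equation}\label{DP}
-\diverg a(\,\cdot\,,u,Du)=b(\,\cdot\,,u,Du)\quad\text{in }\Omega,\qquad u=u_0\quad\text{on }\partial\Omega .
\end{equation}
The vector field $a(x,u,z)$ is uniformly elliptic in $z$ and $\alpha$-H\"older continuous in $(x,u)$, and $b$ may grow like $|z|^2$. A point of $\overline\Omega$ is called \emph{regular} for $Du$ if $Du$ is continuous in a relative neighborhood of it, and \emph{singular} otherwise. Solutions of systems can have singular points, both in the interior \cite{DG} and on the boundary \cite{Gia}. On the other hand, under a smallness condition on $\|u\|_{L^\infty}$, every Lebesgue point of $Du$ in the $L^2$-sense is regular. For interior points see Giaquinta and Modica \cite{GM}; for boundary points this is due to Grotowski \cite{Gro}. Since $\partial\Omega$ is a null set, the criterion leaves open whether any boundary point is regular. The problem is to find Lebesgue points of $Du$ on $\partial\Omega$.

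The established approach is through fractional differentiability. Mingione \cite{Min1,Min2} proved fractional Sobolev estimates for $Du$ in the interior, and deduced the bound $n-2\alpha$ for the Hausdorff dimension of the singular set when $a$ does not depend on $u$ or the dimension is low. Duzaar, Kristensen and Mingione \cite{DKM} extended such estimates to the boundary. In the same two situations they showed that almost every boundary point is regular if $\alpha>\frac12$; in the quadratic case they allowed $\alpha>\frac12-\varepsilon$ and right-hand sides of controllable growth. Minimizers of variational integrals are treated in \cite{KM1,KM2}. The case of natural growth was settled by Beck \cite[Theorem 1.1]{Beck} for $n\in\{2,3,4\}$ and $\alpha\ge\frac12$. Her proof builds on an idea of Kronz. It combines the partial H\"older continuity of $u$ in low dimensions, higher integrability of tangential differences of $Du$, mean values over slices, and an interpolation bootstrap in fractional Sobolev spaces.

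We prove Beck's theorem without any of these tools, and the restrictions on $n$ and $\alpha$ disappear with them.

\begin{theorem}\label{main}
Let $n\ge2$ and $\alpha\in(0,1)$, let $\Omega\subset\R^n$ be a bounded $C^{1,\alpha}$-domain, and let $u_0\in C^{1,\alpha}(\overline\Omega,\R^N)$. Suppose that $a$ and $b$ satisfy (H1)--(H3) and (B) of Section~\ref{sec-not}. If $u\in u_0+W^{1,2}_0(\Omega,\R^N)$ is a weak solution of \eqref{DP} with
\[
\|u\|_{L^\infty(\Omega,\R^N)}\le M\qquad\text{and}\qquad 2L_2M<\nu,
\]
then $\Hm^{n-1}$-almost every point of $\partial\Omega$ is regular for $Du$.
\end{theorem}

The case $\alpha=1$ is included, because the hypotheses persist when $\alpha$ is decreased. The range $\alpha<\frac12$ is listed as open in \cite[Section 6]{Beck}, and we know of no earlier proof for all $n$ and $\alpha$. Like \cite{Beck}, we start from Grotowski's criterion. Apart from it we quote only textbook results.

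Most of the individual devices are known. Freezing the coefficients and iterating an excess estimate is Campanato's method \cite{Cam1,Cam2}. Truncated test functions are standard for right-hand sides in $L^1$, see \cite{BG}. Kristensen and Mingione \cite{KM1} added up local comparison estimates in order to bound singular sets. An integration of the excess over the centers of the balls, on domains which shrink with the radius, is used in the interior by De~Filippis, Kristensen, Mingione and Strong \cite[Section 4]{DKMS}. For linear equations, David, Li and Mayboroda \cite{DLM} integrate an excess like ours along the boundary. What we add is the observation that, for a nonlinear system, Campanato's iteration closes in $L^2$ of the boundary even though it need not close at any given point.

\subsection*{Strategy of the proof}

\emph{Comparison:} We flatten the boundary and subtract the boundary values. At almost every boundary point, $r^2\fint_{B_r^+}|Du|^2$ tends to zero like a power of $r$. At such a point $u$ is close to a solution $v$ of a frozen homogeneous system, with a relative error which is again a power of $r$. Continuity of $u$ is not needed for this.

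\emph{Decay on average:} Since $v\in W^{2,2}$, Poincar\'e's inequality gains a factor $\theta^2$ in the squared excess when we pass from radius $r$ to radius $\theta r$. At a single center this gain is spoiled by the volume ratio $\theta^{-n}$. If we average over centers on the boundary, the loss is only $\theta^{-1}$, and a factor $\theta$ remains.

\emph{Iteration:} We fix a small $\theta$ and iterate. The comparison errors need only be summable over the scales, so any positive power of $r$ will do. This is why no threshold for $\alpha$ appears.

\section{Assumptions and notation}\label{sec-not}

We work under the hypotheses of \cite{Beck}. Let $0<\nu\le L$. The vector field $a\colon\Omega\times\R^N\times\R^{nN}\to\R^{nN}$ is differentiable in $z$ with continuous derivative $D_za$, and $b\colon\Omega\times\R^N\times\R^{nN}\to\R^N$ is a Carath\'eodory map. For all values of the arguments we require
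\begin{align*}
\textbf{(H1)}\qquad&|a(x,u,z)|+(1+|z|^2)^{1/2}\,|D_za(x,u,z)|\le L\,(1+|z|^2)^{1/2},\\
\textbf{(H2)}\qquad&D_za(x,u,z)\,\lambda\cdot\lambda\ge\nu\,|\lambda|^2,\\
\textbf{(H3)}\qquad&|a(x,u,z)-a(\bar x,\bar u,z)|\le L\,(1+|z|^2)^{1/2}\min\big\{1,(|x-\bar x|+|u-\bar u|)^\alpha\big\},\\
\textbf{(B)}\qquad&|b(x,u,z)|\le L+L_2\,|z|^2\qquad\text{whenever }|u|\le M .
\end{align*}
Test functions in the weak formulation of \eqref{DP} are taken from $W^{1,2}_0\cap L^\infty$. By (H3), $a$ extends continuously to $x\in\overline\Omega$. By (H1) and (H2), we have $|a(x,u,z)|\le L(1+|z|)$, and each of the maps $A=a(x,u,\cdot\,)$ satisfies
\begin{equation}\label{mono}
|A(z)-A(\bar z)|\le L\,|z-\bar z|,\qquad \big(A(z)-A(\bar z)\big)\cdot(z-\bar z)\ge\nu\,|z-\bar z|^2 .
\end{equation}

\emph{Balls and discs:} Let $\Gamma=\R^{n-1}\times\{0\}$. For $x\in\Gamma$ we write $B_r^+(x)$ for the upper half of the open ball $B_r(x)$, and $\Gamma_r(x)=B_r(x)\cap\Gamma$. The center is omitted if it is the origin. Integrals over subsets of $\Gamma$ are taken with respect to $\Hm^{n-1}$. The mean value of $g$ over $X$ is denoted by $(g)_X$ or $\fint_Xg$.

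\emph{Matrices:} We split $z\in\R^{nN}$ as $z=(z',z_n)$, where $z_n\in\R^N$ is the last column. In particular $Du=(D'u,D_nu)$. The columns of $A(z)$ are $A_1(z),\dots,A_n(z)$.

\emph{Truncation:} For $t>0$ let $T_t(s)=s/\max\{1,|s|/t\}$ be the nearest point projection of $\R^N$ onto the closed ball of radius $t$. It is $1$-Lipschitz. Hence $w\in W^{1,2}_0$ implies $T_t(w)\in W^{1,2}_0\cap L^\infty$ and $|D(T_t(w))|\le|Dw|$. Moreover, $D(T_t(w))=Dw$ almost everywhere on $\{|w|\le t\}$.

\emph{Constants:} The letter $c$ denotes constants which depend only on $n,N,\nu,L,L_2,M,\alpha,\Omega$ and $u_0$.

\section{Some standard facts}\label{sec-facts}

From now on the hypotheses of Theorem~\ref{main} are in force. Nothing in this section is new. We quote three results. The first is a special case of the characterization of regular boundary points in \cite{Gro}, which is also recalled in the introduction of \cite{Beck}.

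\begin{theorem}[Grotowski]\label{criterion}
Under the hypotheses of Theorem~\ref{main}, a point $x_0\in\partial\Omega$ is regular for $Du$ provided that
\begin{equation}\label{leb}
\lim_{r\to0}\fint_{\Omega\cap B_r(x_0)}|Du-z_0|^2\dx=0\qquad\text{for some }z_0\in\R^{nN}.
\end{equation}
\end{theorem}

\begin{lemma}[{\cite[Proposition 2.7]{Giu}, \cite[Section 2.4.3]{EG}}]\label{density}
If $g\in L^1(\R^n)$ and $0<d<n$, then $r^{-d}\int_{B_r(y)}|g|\dx\to0$ as $r\to0$ for $\Hm^d$-almost every $y\in\R^n$.
\end{lemma}

\begin{lemma}[{Gehring's lemma, \cite[Chapter 6]{Giu}}]\label{gehring}
Let $1\le m<2$, and let $0\le g\in L^2_{\rm loc}(\R^n)$ satisfy
\begin{equation}\label{rh1}
\fint_{B_r(y)}g^2\dx\le c_1\Big(\fint_{B_{3r}(y)}g^m\dx\Big)^{2/m}\qquad\text{for all }y\in\R^n,\ r\le1 .
\end{equation}
Then there are $q>2$ and $c_2$, depending only on $n,m,c_1$, such that
\begin{equation}\label{rh2}
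\Big(\fint_{B_r(y)}g^q\dx\Big)^{2/q}\le c_2\fint_{B_{2r}(y)}g^2\dx\qquad\text{for all }y\in\R^n,\ r\le1 .
\end{equation}
\end{lemma}

This gives the usual higher integrability of $Du$. Besides Theorem~\ref{criterion}, it is the only place where the smallness condition is used.

\begin{lemma}\label{higher}
The function $g=1+|Du|\,\mathbf 1_\Omega$ satisfies \eqref{rh2} for some $q>2$.
\end{lemma}

\begin{proof}
We verify \eqref{rh1} with $m=\frac{2n}{n+2}$. If $B_{2r}(y)\subset\Omega$, let $\psi=u-(u)_{B_{2r}(y)}$. Otherwise let $\psi=u-T_M(u_0)$, which has zero trace because $u=T_M(u)$, and extend it by zero outside $\Omega$. In the second case $\psi$ vanishes on a fixed fraction of $B_{3r}(y)$, since $\Omega$ is a Lipschitz domain. In both cases $|\psi|\le2M$ and $|D\psi-Du|\le c$ in $\Omega$.

We test \eqref{DP} with $\eta^2\psi$, where $\eta\in C_0^\infty(B_{2r}(y),[0,1])$ equals $1$ on $B_r(y)$ and $|D\eta|\le c/r$. Using $a(x,u,z)\cdot z\ge\nu|z|^2-L|z|$ and (B), we get
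\[
(\nu-2L_2M)\int_\Omega\eta^2|Du|^2\dx\le c\int_\Omega\eta\,g\,\Big(1+\frac{|\psi|}r\Big)\dx .
\]
Since $g\ge1$, the inequalities of Young and Sobolev--Poincar\'e yield
\[
\fint_{B_r(y)}g^2\dx\le c\fint_{B_{2r}(y)}\Big(1+\frac{|\psi|^2}{r^2}\Big)\dx\le c\,\Big(\fint_{B_{3r}(y)}g^m\dx\Big)^{2/m}.\qedhere
\]
\end{proof}

\emph{The model situation.} Fix a point of $\partial\Omega$. After a rigid motion it is the origin, and near it $\Omega=\{x_n>\zeta(x')\}$ with $\zeta\in C^{1,\alpha}$, $\zeta(0)=0$ and $D\zeta(0)=0$. The map $\Phi(x)=(x',x_n+\zeta(x'))$ preserves volume. Choose $R\in(0,1)$ so small that $|D\zeta|\le\frac14$ for $|x'|\le R$ and $\Omega\cap\Phi(B_R)=\Phi(B_R^+)$. With $J=(D\Phi)^{-1}$ we set
\begin{gather*}
\tilde u=(u-u_0)\circ\Phi,\qquad f=b(\,\cdot\,,u,Du)\circ\Phi,\\
\tilde a(x,s,z)=a\big(\Phi(x),\,s+u_0(\Phi(x)),\,zJ(x)+Du_0(\Phi(x))\big)\,J(x)^T .
\end{gather*}
The maps $J$, $J^{-1}$, $u_0\circ\Phi$ and $Du_0\circ\Phi$ are bounded and $\alpha$-H\"older continuous. Hence $\tilde a$ satisfies \eqref{mono}, (H3) and the bound $|\tilde a|\le L(1+|z|)$, with new constants $\nu$ and $L$. Since $Du\circ\Phi=D\tilde u\,J+Du_0\circ\Phi$, the functions $g\circ\Phi$ and $1+|D\tilde u|$ are comparable on $B_R^+$. For the same reason, \eqref{leb} holds at $\Phi(x)$, $x\in\Gamma_R$, whenever its analogue for $D\tilde u$ holds at $x$.

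We now drop the tildes and write $G=1+|Du|$. Then $u\in W^{1,2}(B_R^+,\R^N)$ satisfies
\begin{equation}\label{model}
-\diverg a(\,\cdot\,,u,Du)=f\ \text{ in }B_R^+,\qquad u=0\ \text{ on }\Gamma_R,\qquad|f|\le c\,G^2 .
\end{equation}
Let $x_0\in\Gamma$ and $B_r(x_0)\subset B_R$. As $\Phi$ and $\Phi^{-1}$ are $\frac54$-Lipschitz on $\{|x'|\le R\}$, we have $\Phi(B_{r/4}(x_0))\subset B_{r/3}(\Phi(x_0))$ and $B_{2r/3}(\Phi(x_0))\subset\Phi(B_r(x_0))$. So Lemma~\ref{higher} gives
\begin{equation}\label{rh}
\Big(\fint_{B^+_{r/4}(x_0)}G^q\dx\Big)^{2/q}\le c\fint_{B_r^+(x_0)}G^2\dx .
\end{equation}

Finally, we recall the $W^{2,2}$-estimate for frozen systems. It is important that only tangential derivatives appear on its right-hand side.

\begin{lemma}\label{frozen}
Let $A$ satisfy \eqref{mono}, and let $v\in W^{1,2}(B_{2\rho}^+,\R^N)$ be a weak solution of $\diverg A(Dv)=0$ with $v=0$ on $\Gamma_{2\rho}$. Then $v\in W^{2,2}(B_\rho^+,\R^N)$, the trace of $D'v$ on $\Gamma_\rho$ vanishes, and
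\begin{equation}\label{w22}
\int_{B_\rho^+}|D^2v|^2\dx\le\frac c{\rho^2}\int_{B_{2\rho}^+}|D'v|^2\dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta_h$ be the difference quotient in a direction $e_s$ with $s<n$. Take $\eta\in C_0^\infty(B_{2\rho},[0,1])$ with $\eta=1$ on $B_\rho$ and $|D\eta|\le c/\rho$. For small $|h|$ we may test with $\Delta_{-h}(\eta^2\Delta_hv)$, and \eqref{mono} gives
\[
\nu\int_{B_{2\rho}^+}\eta^2|\Delta_hDv|^2\dx\le2L\int_{B_{2\rho}^+}\eta\,|\Delta_hDv|\,|D\eta|\,|\Delta_hv|\dx .
\]
Thus $\int_{B_\rho^+}|\Delta_hDv|^2\dx$ is bounded by the right-hand side of \eqref{w22}. It follows that $\Delta_hv\rightharpoonup D_sv$ in $W^{1,2}(B_\rho^+)$, so that $D_sv=0$ on $\Gamma_\rho$, and that $D_sDv$ and $D_s(A(Dv))$ obey the asserted bound. So does $D_n(A_n(Dv))=-\sum_{s<n}D_s(A_s(Dv))$. Now \eqref{mono} implies
\[
\nu\,|z-\bar z|\le L\,|z'-\bar z'|+|A_n(z)-A_n(\bar z)| .
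\]
Hence the difference quotients of $Dv$ in the direction $e_n$ are dominated by those of $D'v$ and $A_n(Dv)$, and the bound for $D_nDv$ follows.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{sec-proof}

We work in the model situation \eqref{model}. For $x\in\Gamma$ and $B_r(x)\subset B_R$ we measure the size of $Du$ and its excess by
\[
\Lambda(x,r)=\Big(\fint_{B_r^+(x)}G^2\dy\Big)^{1/2},\qquad
E(x,r)=\min_{\xi\in\R^N}\Big(\fint_{B_r^+(x)}|Du-\xi\otimes e_n|^2\dy\Big)^{1/2}.
\]
Both are continuous in $x$. The minimum is attained at $\xi(x,r)=(D_nu)_{B_r^+(x)}$, and $1+|\xi(x,r)|\le\Lambda(x,r)$. For $\theta\in(0,1)$, the quadratic mean of $Du-\xi(x,r)\otimes e_n$ over $B_{\theta r}^+(x)$ is at most $\theta^{-n/2}E(x,r)$. Therefore
\begin{equation}\label{step}
|\xi(x,\theta r)-\xi(x,r)|\le\theta^{-n/2}E(x,r),\qquad
\Lambda(x,\theta r)\le\Lambda(x,r)+\theta^{-n/2}E(x,r).
\end{equation}

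\subsection{Comparison with the frozen system}

Let $x_0\in\Gamma$ and $B_r(x_0)\subset B_R$. We abbreviate $U=B_{r/4}^+(x_0)$, $\Lambda=\Lambda(x_0,r)$ and $A=a(x_0,0,\cdot\,)$. By \eqref{mono} and the theory of monotone operators, there is a unique weak solution $v\in u+W_0^{1,2}(U,\R^N)$ of $\diverg A(Dv)=0$ in $U$.

\begin{lemma}\label{comparison}
With $\delta=\min\{\alpha,\frac12,1-\frac2q\}$, the difference $w=u-v$ satisfies
\[
\fint_U|Dw|^2\dx\le c\,(r\Lambda)^\delta\Lambda^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{mono} and the system for $v$,
\begin{equation}\label{energy}
\nu\fint_U|Dw|^2\dx\le\fint_U\big(A(Du)-A(Dv)\big)\cdot Dw\dx=\fint_UA(Du)\cdot Dw\dx .
\end{equation}
In particular $\fint_U|Dw|^2\dx\le c\Lambda^2$, which proves the lemma if $r\Lambda\ge1$.

Assume now that $t:=(r\Lambda)^{1/2}<1$, and note that $r\le t$ because $\Lambda\ge1$. Since $u$ and $w$ vanish on the flat part of $\partial U$, Poincar\'e's inequality gives $\fint_U(|u|+|w|)^2\dx\le c\,r^2\Lambda^2=c\,t^4$. Hence the set
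\[
S=\{x\in U:|u(x)|+|w(x)|>t\}
\]
has measure $|S|\le c\,t^2|U|$. By H\"older's inequality and \eqref{rh},
\begin{equation}\label{bad}
\fint_U\mathbf 1_S\,G^2\dx\le c\,t^{2(1-2/q)}\Lambda^2 .
\end{equation}
We test \eqref{model} with $\varphi=T_t(w)$ and subtract the result from \eqref{energy}:
\[
\nu\fint_U|Dw|^2\dx\le\fint_U\big[A(Du)\cdot Dw-a(x,u,Du)\cdot D\varphi\big]\dx+\fint_Uf\cdot\varphi\dx .
\]
Almost everywhere on $U\setminus S$ we have $D\varphi=Dw$ and $|x-x_0|+|u|\le2t$, so the bracket is at most $c\,t^\alpha G|Dw|$ by (H3). On $S$ it is at most $c\,G|Dw|$. The last integral is at most $c\,t\Lambda^2$, since $|\varphi|\le t$. Young's inequality and \eqref{bad} now give
\[
\fint_U|Dw|^2\dx\le c\,\big(t^{2\alpha}+t^{2(1-2/q)}+t\big)\Lambda^2\le c\,t^{2\delta}\Lambda^2 .\qedhere
\]
\end{proof}

\subsection{Decay of the averaged excess}

The following estimate is the main point of the proof.

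\begin{proposition}\label{decay}
There is a constant $c_*$ such that, for all $x_0\in\Gamma$ and $r>0$ with $B_r(x_0)\subset B_R$ and all $\theta\in(0,\frac1{16}]$,
\[
\fint_{\Gamma_{r/16}(x_0)}E(y,\theta r)^2\dy\le c_*\,\theta\,E(x_0,r)^2+\frac{c_*}\theta\,\big(r\Lambda(x_0,r)\big)^\delta\,\Lambda(x_0,r)^2 .
\]
\end{proposition}

\begin{proof}
Let $U$, $v$ and $w$ be as above, and put $\rho=\theta r$. For $y\in\Gamma_{r/16}(x_0)$ the half-ball $B_\rho^+(y)$ lies in $B_{r/8}^+(x_0)$, where Lemma~\ref{frozen} applies to $v$. We choose $\xi=(D_nv)_{B_\rho^+(y)}$ in the definition of $E(y,\rho)$. Poincar\'e's inequality applies to $D_nv-\xi$, which has mean value zero, and to $D'v$, which vanishes on $\Gamma_\rho(y)$. Thus
\[
E(y,\rho)^2\le c\,\rho^{-n}\int_{B_\rho^+(y)}\big(\rho^2|D^2v|^2+|Dw|^2\big)\dx .
\]
For a given $x$, the set of all $y\in\Gamma$ with $x\in B_\rho^+(y)$ has measure at most $c\rho^{n-1}$. Averaging in $y$ and using Fubini's theorem and \eqref{w22}, we obtain
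\begin{align*}
\fint_{\Gamma_{r/16}(x_0)}E(y,\rho)^2\dy
&\le\frac c{\rho\,r^{n-1}}\int_{B_{r/8}^+(x_0)}\big(\rho^2|D^2v|^2+|Dw|^2\big)\dx\\
&\le c\,\theta\fint_U|D'v|^2\dx+\frac c\theta\fint_U|Dw|^2\dx .
\end{align*}
Since $|D'v|\le|D'u|+|Dw|$ and $\fint_U|D'u|^2\dx\le4^nE(x_0,r)^2$, the claim follows from Lemma~\ref{comparison}.
\end{proof}

\subsection{Iteration}

We fix $\theta=\min\{\frac1{16},\frac1{4c_*}\}$ and $K=\theta^{-n/2}$, and we choose $\sigma\in(0,\frac\delta8]$ so small that $\theta^\sigma>\frac12$. For $r_0\in(0,R/8)$ we consider the relatively closed subset
\[
F=F(r_0)=\big\{x\in\Gamma_{R/2}:\ \Lambda(x,r)\le r^{-3/4}\ \text{ for all }r\in(0,2r_0]\big\}
\]
of $\Gamma_{R/2}$. Lemma~\ref{density}, applied to $G^2\mathbf 1_{B_R^+}$ with $d=n-\frac32$, shows that
\begin{equation}\label{exhaust}
\Hm^{n-3/2}\Big(\Gamma_{R/2}\setminus\bigcup_{j\in\mathbb N,\ j>8/R}F(1/j)\Big)=0 .
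\end{equation}
So it suffices to study one nonempty set $F=F(r_0)$. For $k\ge0$ we put
\[
r_k=\theta^kr_0,\qquad F_k=\{x\in\Gamma:\dist(x,F)<r_k\},
\]
and we define the finite numbers
\[
E_k=\|E(\,\cdot\,,r_k)\|_{L^2(F_k)},\qquad\Lambda_k=\|\Lambda(\,\cdot\,,r_k)\|_{L^2(F_k)} .
\]

\begin{lemma}\label{iteration}
We have $E_k\le C\,r_k^\sigma$ with a constant $C$ independent of $k$.
\end{lemma}

\begin{proof}
If $x\in F_k$, then $B_{r_k}(x)\subset B_{2r_k}(\bar x)\subset B_R$ for some $\bar x\in F$, and therefore $r_k\Lambda(x,r_k)\le c\,r_k^{1/4}$. If $y\in F_{k+1}$, then $\Gamma_{r_k/16}(y)\subset F_k$. Hence Fubini's theorem and Proposition~\ref{decay} give
\[
E_{k+1}^2\le\int_{F_k}\fint_{\Gamma_{r_k/16}(x)}E(y,r_{k+1})^2\dy\dx\le\tfrac14E_k^2+c\,r_k^{\delta/4}\Lambda_k^2 .
\]
Together with \eqref{step} and $F_{k+1}\subset F_k$, this yields
\begin{equation}\label{rec}
E_{k+1}\le\tfrac12E_k+c\,r_k^\sigma\Lambda_k,\qquad\Lambda_{k+1}\le\Lambda_k+KE_k .
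\end{equation}
Consequently $Y_k=\Lambda_k+2KE_k$ satisfies $Y_{k+1}\le(1+c\,r_k^\sigma)Y_k$. As $\sum_kr_k^\sigma<\infty$, the sequence $(Y_k)$ is bounded, and so is $(\Lambda_k)$. The first inequality in \eqref{rec} thus becomes $E_{k+1}\le\frac12E_k+C'r_k^\sigma$. The claim follows by induction, with $C=\max\{E_0r_0^{-\sigma},\,C'/(\theta^\sigma-\frac12)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $F\subset F_k$, Lemma~\ref{iteration} implies $\sum_k\|E(\,\cdot\,,r_k)\|_{L^2(F)}<\infty$. Hence
\begin{equation}\label{sum}
\sum_{k=0}^\infty E(x,r_k)<\infty
\end{equation}
for $\Hm^{n-1}$-almost every $x\in F$. Let $x$ be any point of $F$ with this property. By \eqref{step}, the vectors $\xi(x,r_k)$ converge to some $\xi\in\R^N$. For $r_{k+1}<r\le r_k$ we have
\[
\Big(\fint_{B_r^+(x)}|Du-\xi\otimes e_n|^2\dy\Big)^{1/2}\le K\,E(x,r_k)+|\xi(x,r_k)-\xi| ,
\]
and the right-hand side tends to zero as $k\to\infty$. So the original solution satisfies \eqref{leb} at $\Phi(x)$, and $\Phi(x)$ is regular by Theorem~\ref{criterion}.

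In view of \eqref{exhaust}, $\Phi(x)$ is regular for $\Hm^{n-1}$-almost every $x\in\Gamma_{R/2}$. The Lipschitz map $\Phi$ preserves $\Hm^{n-1}$-null sets, and finitely many patches $\Phi(\Gamma_{R/2})$ cover $\partial\Omega$. This proves the theorem.
\end{proof}

\section{An extension and open questions}

\subsection{The dimension of the singular set on the boundary}

So far we have used only the summability of $(E_k)$. The rate in Lemma~\ref{iteration} gives a little more.

\begin{corollary}
Under the hypotheses of Theorem~\ref{main}, the set of singular points on $\partial\Omega$ has Hausdorff dimension strictly less than $n-1$.
\end{corollary}

\begin{proof}
Let $Z_k=\{x\in F:E(x,r_{k+1})>r_k^{\sigma/2}\}$. If $x\in Z_k$ and $y\in\Gamma_{r_k/2}(x)$, then $y\in F_k$ and $B_{r_{k+1}}^+(x)\subset B_{r_k}^+(y)$, so that $KE(y,r_k)>r_k^{\sigma/2}$. Take a maximal $r_k$-separated subset of $Z_k$, and let $m_k$ be its cardinality. The discs of radius $r_k/2$ around its points are disjoint, whence
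\[
m_k\,r_k^{n-1+\sigma}\le c\,E_k^2\le c\,C^2r_k^{2\sigma}.
\]
The discs of radius $r_k$ around these points cover $Z_k$, and $\sum_km_kr_k^d<\infty$ for every $d>n-1-\sigma$. So the points which belong to infinitely many $Z_k$ form a set of dimension at most $n-1-\sigma$. All other points of $F$ satisfy \eqref{sum}. Since $\sigma<\frac12$ does not depend on $r_0$, it follows from \eqref{exhaust} that the singular points in $\Phi(\Gamma_{R/2})$ form a set of dimension at most $n-1-\sigma$. A finite covering of $\partial\Omega$ completes the proof.
\end{proof}

\subsection{Open questions}

We have not tried to optimize $\sigma$. For the frozen system, Lemma~\ref{frozen} leads to the bound $n-2$, and we do not know whether this bound holds for the singular boundary points of \eqref{DP}. Coefficients of $p$-growth with $p\ne2$, for which the corresponding question is raised in \cite[Section 6.1]{Beck}, are not treated here.

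\end{document}
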